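\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}

\title{Strong Colored Local Rules for Planar Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fernique and Sablik showed that colored local rules can enforce every recursively closed set of $d$-planes of $\R^n$, $d\geq 2$, if the tilings are allowed to fluctuate around the planes.
We prove that no fluctuation is needed: the same sets have \emph{strong} colored local rules.
More precisely, colored local rules can define exactly the tilings with a slope in such a set and a prescribed thickness, as well as any effective space of cut and projection tilings.
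For a single computable plane two colors are enough.
If this plane is non-degenerate, uncolored rules achieve thickness $1+\varepsilon$ for any $\varepsilon>0$, whereas thickness $1$ is in general impossible.
\end{abstract}

\section{Introduction}

Quasicrystals are ordered at long range without being periodic, although the forces that hold them together act at short range.
Tilings provide a simple model of this situation.
The order is modelled by \emph{planar tilings}, which are digitizations of a $d$-plane of $\R^n$ in the manner of de Bruijn's description of the Penrose tilings \cite{dB81}.
The forces are modelled by \emph{local rules}, that is, by finitely many forbidden patches.
The basic problem is to find which planes can be enforced by such rules.

The answer depends on two choices.
First, tiles may or may not carry colors.
Second, following Levitov \cite{Lev}, one may ask for \emph{strong} rules, which keep the tilings in a tube of minimal thickness around the plane, or only for \emph{weak} rules, which keep them in some thicker tube.
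Without colors, Le \cite{Le} showed that only algebraic planes can be enforced, even weakly.
With colors, Fernique and Sablik \cite{FS} showed that weak rules exist exactly for the computable planes and, more generally, for the recursively closed sets of planes.

This leaves open the case of strong colored rules, which is the case of Penrose's original tiles.
The rules of \cite{FS} have thickness $2$ for the $2$-planes of $\R^3$, and an unspecified thickness in general.
Their authors conjecture that the subshifts which code the thinnest digitizations in $\R^3$ are sofic, and they give the lack of a proof as the reason why their rules are only weak \cite[Section 4.2]{FS}.

Here we settle the strong case in every dimension $d\geq 2$ and every codimension: computability is again the only obstruction (Theorem~\ref{th:main}).
We also control exactly which tilings the rules allow (Theorems~\ref{th:main} and~\ref{th:cutproj}), and we determine how few colors are needed for a single plane (Theorem~\ref{th:colors}).

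The proof in \cite{FS} checks a tiling line by line, using the simulation theorem of \cite{AS13,DRS}.
This loses some precision, and \cite{FS} shows that independent Sturmian lines with a common irrational slope do not form a sofic subshift.
We instead check whole $d$-dimensional pieces.
A piece of size $L$ of a digital plane is described \emph{exactly} by $O(\log L)$ bits, however close the plane comes to integer points.
Comparing two such descriptions is an integer linear program in a fixed number of variables, so it takes polynomial time by Lenstra's theorem \cite{Len}.
A hierarchy of cubes therefore has ample room to store and compare them.
The outcome is a general statement on what we call \emph{polyhedral subshifts} (Theorem~\ref{th:poly}).

Section~\ref{sec:settings} sets the definitions, reviews earlier work and states the results.
Section~\ref{sec:obstruction} recalls why computability is necessary.
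Polyhedral subshifts are studied in Section~\ref{sec:poly} and turned into rules for tilings in Section~\ref{sec:strong}.
Section~\ref{sec:colors} reduces the number of colors to two, and then to one.

\section{Settings}
\label{sec:settings}

\subsection{Planar tilings}

Fix $n>d\geq 2$, let $m=n-d$, and let $v_1,\ldots,v_n$ be pairwise non-collinear vectors of $\R^d$.
We take them with algebraic coordinates, so that algorithms can handle patches.
An \emph{$n\to d$ tiling} is a face-to-face tiling of $\R^d$ by translates of parallelotopes, each generated by $d$ independent $v_i$'s.
Tilings are considered up to translation.
Let $\pi:\R^n\to\R^d$ be the linear map sending the basis vector $e_i$ to $v_i$.
Replacing each edge $v_i$ by $e_i$ turns a tiling into its \emph{lift}.
This is a union of unit $d$-faces of $\Z^n$, defined up to an integer translation, which $\pi$ maps homeomorphically onto $\R^d$.

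A \emph{tube} of thickness $t\geq 1$ is a set $E+[-t,0]^n$, where $E$ is an affine $d$-plane.
(Using $[0,t]^n$, as in \cite{FS}, only shifts $E$.)
A tiling with a lift in such a tube is \emph{planar} of thickness at most $t$, and the direction of $E$ is its \emph{slope}.
Since tubes are convex, it is enough that the vertices lie in the tube.
For a set $\E$ of linear $d$-planes, let
\[
\Omega(\E,t)=\{\text{tilings of thickness at most $t$ with a slope in $\E$}\}.
\]

We recall the classical construction of \cite{dB86,GR}.
An affine plane $E$ is \emph{generic} if none of its points has $d+1$ integer coordinates; almost all translates of a plane are generic.
The hyperplanes $z_i\in\Z$ cut a generic $E$ into cells.
An integer point $z$ lies in $E+[-1,0]^n$ if and only if $E$ meets $z+(0,1)^n$, that is, if $z$ is the integer part of a cell.
The $d$-faces with all their vertices in this tube form a surface dual to the cells.
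It has one face for each point of $E$ with $d$ integer coordinates, and the vertices of this face are the integer parts of the $2^d$ adjacent cells.
When this surface is the lift of a tiling, the latter is a \emph{cut and projection tiling}.

A linear plane is \emph{admissible} if each of its generic translates yields a cut and projection tiling.
This is only a compatibility condition with the tile shapes, left implicit in \cite{FS}.
It holds when, up to a global sign, each non-zero Grassmann coordinate of the plane has the sign of the corresponding determinant of $v_i$'s \cite{dB86,GR}.
Thus any plane is admissible for suitable $v_i$'s.
A plane is \emph{non-degenerate} if none of its Grassmann coordinates is zero.
Last, $\mathcal C$ denotes the closure of the set of cut and projection tilings: a tiling is in $\mathcal C$ if each of its finite patches occurs in a cut and projection tiling.

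\subsection{Local rules}

\emph{Local rules} are a finite set of forbidden patches.
They are \emph{colored} if tiles carry colors from a finite palette; a tiling is then \emph{allowed} if it has a coloring without forbidden patch.
A set of tilings is \emph{sofic} if it is the set of tilings allowed by some colored local rules.
A finite union of sofic sets is sofic (use disjoint palettes and forbid mixing them).

Any condition on bounded neighborhoods can be expressed by local rules, and we may color vertices as well as tiles.
Two vertices are at bounded distance in a tiling if and only if they are at bounded distance in its lift.
In that case the difference of their lifts can be read locally, along a short path of edges.

Local rules \emph{enforce $\E$ with thickness $t$} if every allowed tiling is in $\Omega(\E,t)$ and every plane of $\E$ is the slope of an allowed tiling.
They are \emph{strong} if $t=1$.
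They are \emph{weak} if $t$ is arbitrary but every plane of $\E$ is the slope of an allowed tiling of thickness $1$.

A \emph{subshift} is a closed, shift-invariant subset of $A^{\Z^d}$, with $A$ finite.
It is \emph{sofic} if it is the letter-to-letter image of a subshift of finite type.
The latter can always be chosen with constraints between adjacent letters only, and we then call it a \emph{cover}.

\subsection{Computability}

We work in the Grassmannian, in rational boxes, in Cantor spaces and in finite products of these.
A subset is \emph{recursively closed} if its complement is the union of a recursively enumerable family of rational balls.
In these compact spaces, recursively closed sets are stable under uniform intersections and under computable images, in particular under projections (see \cite{Wei} for background).
A plane is computable if and only if its singleton is recursively closed.
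A real $t\geq1$ is \emph{right computable} if it is the infimum of a computable sequence of rationals; then $[1,t]$ is recursively closed.

A subshift or a space of tilings is \emph{effective} if it is defined by a recursively enumerable set of forbidden patterns.
For a space of tilings, this means that its lifts through the origin, seen as sets of faces, form a recursively closed set.

\subsection{Results}

We first sort the known results by type of rules.

\paragraph{Uncolored local rules.}
Levitov \cite{Lev} found arithmetic conditions for strong and for weak rules, and Le \cite{Le} proved that weak rules force the slope to be algebraic.
B\'edaride and Fernique \cite{BF} characterized the $2$-planes of $\R^4$ with weak rules.
If one no longer asks that a tiling of thickness $1$ be allowed, then non-algebraic planes can be enforced \cite[Section 6]{FS}.
These \emph{weakened} rules are one unit thicker than the colored rules they come from.

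\paragraph{Colored strong local rules.}
The first examples are the Penrose tilings \cite{dB81}.
Many others follow from the soficity of substitution tilings \cite{Moz,GS}, recently revisited by Vereshchagin \cite{Ver}.
In a related direction, Kari, Labb\'e and Mostert \cite{KLM} build Wang tiles with stripes of prescribed quadratic densities.
To our knowledge, every individual plane known to have strong rules is algebraic.

\paragraph{Colored weak local rules.}
The closest earlier result is the main theorem of \cite{FS}: a set of planes has such rules if and only if it is recursively closed.
Our proofs do not use its ``if'' part.

\paragraph{Criteria of soficity.}
The fixed-point construction of Durand, Romashchenko and Shen \cite{DRS} has been used to show that subshifts with little information in their patterns are sofic \cite{Wes,Des}.
General criteria of this kind are due to Callard \cite{Cal} and to Callard, Guillon, Paviet Salomon and Vanier \cite{CGPV}.
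Proposition~\ref{prop:names} below is a modest criterion in the same spirit, and its principle should be credited to these works.
What we add is that digital planes of arbitrary slope satisfy it, together with the consequences for tilings.

\medskip
Our main result is the following.

\begin{theorem}\label{th:main}
A set of admissible planes is enforced by strong colored local rules if and only if it is recursively closed.
Moreover, $\Omega(\E,t)$ is sofic for every recursively closed set $\E$ of planes and every right computable $t\geq 1$.
\end{theorem}

The second assertion says that the rules allow \emph{all} the tilings of the prescribed slopes and thickness, and no others.
It applies in particular to the set of all planes.
It also shows that, with colors, Levitov's distinction disappears:

\begin{corollary}\label{cor:weakstrong}
A set of planes with weak colored local rules has strong colored local rules.
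\end{corollary}

A tube of thickness $1$ around a non-generic plane may contain tilings that are not limits of cut and projection tilings.
These can be excluded too, and any further effective constraint can be imposed:

\begin{theorem}\label{th:cutproj}
A closed subset of $\mathcal C$ is sofic if and only if it is effective.
\end{theorem}

\begin{corollary}\label{cor:hull}
Let $F$ be an admissible plane.
The closure of the set of cut and projection tilings of slope $F$ is sofic if and only if $F$ is computable.
\end{corollary}

Finally, very little color is needed:

\begin{theorem}\label{th:colors}
Let $F$ be a computable admissible plane.
\begin{enumerate}
\item[(a)] $F$ is enforced by strong local rules with two colors.
\item[(b)] If $F$ is non-degenerate, then for every $\varepsilon>0$ it is enforced with thickness $1+\varepsilon$ by uncolored local rules.
\end{enumerate}
\end{theorem}

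By Le's obstruction, one cannot in general use a single color in (a), or take $\varepsilon=0$ in (b).
The conjecture of \cite{FS} on subshifts is proved in Corollary~\ref{cor:conj}, away from the degenerate slope that is also set aside there.

\section{Computability obstruction}
\label{sec:obstruction}

The necessary conditions are known \cite[Section 3]{FS}.
We recall the argument.

\begin{proposition}\label{prop:obstruction}
A sofic set of tilings is effective.
A set of planes enforced by colored local rules, with any thickness, is recursively closed.
\end{proposition}

\begin{proof}
By compactness, a patch that occurs in no allowed tiling cannot be extended to a correctly colored patch covering a large enough ball.
Exhaustive search eventually detects this, which proves the first claim.
Suppose that the rules enforce $\E$ with a thickness bounded by an integer $t$.
Consider the triples $(S,F,a)$, where $S$ is a lift through the origin of an allowed tiling, $F$ is a linear plane, $a\in[0,t]^n$ and $S\subset a+F+[-t,0]^n$.
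They form a recursively closed set, and $\E$ is its projection on the second coordinate.
\end{proof}

\section{Polyhedral subshifts}
\label{sec:poly}

\subsection{Definition and statement}

Let $A$ be a finite alphabet, endowed with maps $\delta_1,\ldots,\delta_d:A\to\Z^m$.
Fix an integer $K\geq 1$ with $K\geq d\|\delta_i(a)\|_\infty$ for all $i$ and $a$, and let
\[
Q_L=\{0,\ldots,L-1\}^d,\qquad D_L=Q_L\times\{-KL,\ldots,KL\}^m\subset\Z^n.
\]
A \emph{height} of a pattern $P\in A^{Q_L}$ is a map $h:Q_L\to\Z^m$ such that $h(0)=0$ and $h(p+e_i)=h(p)+\delta_i(P(p))$ whenever $p$ and $p+e_i$ are in $Q_L$.
There is at most one height.
If it exists, the \emph{graph} of $P$ is the map $\Gamma:D_L\to A\cup\{\bot\}$ with $\Gamma(p,z)=P(p)$ if $z=h(p)$, and $\Gamma(p,z)=\bot$ otherwise.

The pattern $P$ is \emph{$r$-polyhedral} if it has a height and there are half-spaces $H_1,\ldots,H_r$ of $\R^n$ and a table $\varphi:\{0,1\}^r\to A\cup\{\bot\}$ such that
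\begin{equation}\label{eq:graph}
\Gamma=\varphi(\mathbf 1_{H_1},\ldots,\mathbf 1_{H_r})\quad\text{on }D_L.
\end{equation}
A subshift is \emph{polyhedral} if, for some $\delta_i$'s and some $r$, all its cubic patterns are $r$-polyhedral.
The half-spaces may depend on the pattern, and nothing is assumed on their coefficients.

\begin{theorem}\label{th:poly}
For $d\geq 2$, every effective polyhedral subshift of $A^{\Z^d}$ is sofic.
\end{theorem}

The proof takes the rest of this section.
It starts with a classical bound on threshold functions.

\begin{lemma}\label{lem:coef}
Let $H$ be a half-space of $\R^n$ and $B\geq 1$ an integer.
On $\{-B,\ldots,B\}^n$, membership in $H$ is equivalent to an inequality $a\cdot z\leq b$ whose coefficients are integers of absolute value at most $(n+1)!\,B^{n+1}$.
\end{lemma}

\begin{proof}
Consider the linear system in the unknowns $(a,b)$ made of $a\cdot z-b\leq 0$ for the points $z$ of the box in $H$, and $a\cdot z-b\geq 1$ for the other points of the box.
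It is feasible because the box is finite.
Hence it has a solution obtained by setting some unknowns to zero and solving a non-singular system of at most $n+1$ tight constraints.
Apply Cramer's rule and multiply by the absolute value of the determinant.
\end{proof}

In particular, there are only polynomially many $r$-polyhedral patterns on $Q_L$.

\subsection{Automatic layouts}

We use the following form of Mozes's theorem.
For its statement in any dimension, see also \cite{GS,AS14}.

\begin{theorem}[\cite{Moz}]\label{th:mozes}
Let $d\geq 2$ and let $\sigma$ be a substitution which maps each letter to a pattern on $Q_3$.
The configurations all of whose finite patterns occur in some $\sigma^k(g)$, with $g$ a letter, form a sofic subshift.
\end{theorem}

Let $\Z_3$ be the ring of $3$-adic integers.
A partial function on $\Z_3^d$ is \emph{automatic} if it is computed by a finite automaton that reads the digit vectors $u_0,u_1,\ldots\in Q_3$, least significant first.
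The function is defined at the points where the automaton reaches a halting state, and this state is the value.
Halting states are fixed by all transitions.

\begin{lemma}\label{lem:layout}
Given finitely many automatic functions, there is a sofic subshift $Z$ with the following properties.
Each $\zeta\in Z$ corresponds to some $\xi\in\Z_3^d$, in the sense that the letter $\zeta(p)$ displays $f(\xi+p)$ for each given function $f$ defined at $\xi+p$.
Each $\xi\in\Z_3^d$ corresponds to some $\zeta\in Z$.
\end{lemma}

\begin{proof}
Run the automata in parallel, and let $T_u$, $u\in Q_3$, be the transition maps of the product automaton.
The alphabet is the finite monoid that they generate.
A letter $g$ displays the image under $g$ of the initial state.
Let $\sigma(g)(u)=g\circ T_u$.
By induction,
\[
\sigma^k(g)(u_0+3u_1+\cdots+3^{k-1}u_{k-1})=g\circ T_{u_{k-1}}\circ\cdots\circ T_{u_0}.
\]
If one of the automata halts on $u_0,\ldots,u_{k-1}$, then this letter displays its output, because $g$ fixes halting states.
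Let $Z$ be the subshift of Theorem~\ref{th:mozes}.

Let $\zeta\in Z$.
Its central pattern of radius $j$ occurs in some $\sigma^{k_j}(g_j)$, centered at a position $\xi_j$, and $k_j\to\infty$.
Let $\xi$ be a limit point of $(\xi_j)$ in $\Z_3^d$.
A value $f(\xi+p)$ depends on finitely many digits, which $\xi_j+p$ shares for arbitrarily large $j$.
So $\zeta$ corresponds to $\xi$.
Conversely, given $\xi$, center $\sigma^{j+1}(\mathrm{id})$ at $(\xi\bmod 3^j)+3^j(1,\ldots,1)$ and take a limit point as $j\to\infty$.
\end{proof}

\subsection{Subshifts with short names}

A \emph{naming} of a subshift $X\subset A^{\Z^d}$ is a set of binary words, called \emph{names}.
Each name $w$ has a \emph{level} $k\leq|w|$ and denotes a pattern $P_w$ on $Q_{2\cdot 3^k}$.
We require three properties.
\begin{enumerate}
\item[(N1)] In polynomial time, one can recognize names and compute their levels.
One can also decide, given names $w,w'$ and $q\in\Z^d$ in binary, whether $P_w(p)=P_{w'}(p+q)$ wherever both sides are defined.
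\item[(N2)] Every pattern of $X$ on $Q_{2\cdot 3^k}$ has a name of level $k$ and length $O(k)$.
\item[(N3)] Every $x\notin X$ has a finite pattern which occurs in no $P_w$ of large enough level.
\end{enumerate}

\begin{proposition}\label{prop:names}
For $d\geq 2$, a subshift with a naming is sofic.
\end{proposition}

We give a direct proof from Mozes's theorem, with sparse computation boards like those of \cite{Rob,HM}.

\begin{proof}
We superimpose on $x\in A^{\Z^d}$ a layout from Lemma~\ref{lem:layout} and some further layers, subject to local constraints.

\medskip\noindent\emph{The machine.}
Fix a one-tape Turing machine whose input is a vector $u\in Q_3$ and $d+2$ words $w,w_1,\ldots,w_d,w'$.
The words are written on parallel tracks, and each is read up to its first symbol $\#$.
The machine accepts if and only if $w,w_1,\ldots,w_d$ are names of a same level $\kappa$, the word $w'$ is a name of level $\kappa+1$, and
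\[
P_w(p)=P_{w_j}(p-3^\kappa e_j)\quad(1\leq j\leq d),\qquad P_w(p)=P_{w'}(p+3^\kappa u)
\]
wherever both sides are defined.
By (N1) it runs in polynomial time.
We can thus fix $k_0$ such that, for $k\geq k_0$, it halts in fewer than $2^{k-1}$ steps and cells on the names of levels $k$ and $k+1$ provided by (N2).

\medskip\noindent\emph{Cubes and walls.}
Say that $\eta=\sum\eta_j3^j\in\Z_3$ has \emph{level} $k$ if its first digit equal to $2$ is $\eta_{k-1}$.
Its \emph{index} is then $\sum_{j<k-1}\eta_j2^j$.
Fix $\xi\in\Z_3^d$.
The points $p$ for which the digits of rank at least $k$ of $\xi+p$ take given values form a cube of side $3^k$, called a \emph{$k$-cube}.
It lies in a $(k+1)$-cube, its \emph{parent}, at the \emph{position} $u\in Q_3$ given by the digits of rank $k$.

A hyperplane on which $p_i$ is constant is an \emph{$i$-wall}.
Its level and index are those of $\xi_i+p_i$, if they exist.
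For each $i$, a $k$-cube is crossed by exactly one $i$-wall of level $k$ of each index $0\leq s<2^{k-1}$, in increasing order.

At each point $p$, the layout displays $\xi+p$ modulo $3^{k_0}$.
For each $i$ such that the $i$-wall through $p$ has a level $k$, it also displays:
\begin{itemize}
\item whether $k\geq k_0$, and the position of the $k$-cube containing $p$;
\item for $j\neq i$, whether $p+e_j$ is in the same $k$-cube as $p$;
\item whether the $j$-wall through $p$ has level $k$ and, if so, whether the two indices are equal and whether each of them is the first or the last one;
\item whether the $j$-wall through $p$ has level $k+1$ and the same index.
\end{itemize}
A finite automaton finds all this after reading $k+1$ digit vectors, so Lemma~\ref{lem:layout} applies.
The constraints below concern the walls of level at least $k_0$, and each is triggered by what the layout displays.
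Whatever is displayed about a wall without a level can only add constraints.

\medskip\noindent\emph{Records.}
For each $i$, every point carries an \emph{$i$-record} $(a,a_1,\ldots,a_d,a')$ of letters in $\{0,1,\#\}$.
We impose the following.
\begin{enumerate}
\item[(R1)] Let $p$ and $p+e_j$ lie on an $i$-wall of level $k$.
If they are in the same $k$-cube, their $i$-records are equal.
Otherwise, the entry $a_j$ at $p$ equals the entry $a$ at $p+e_j$, and the entries $a'$ are equal if the two cubes have the same parent.
\item[(R2)] Where an $i$-wall meets a $j$-wall of the same level and index, the $i$-record and the $j$-record are equal.
\item[(R3)] Where an $i$-wall of level $k$ meets a $j$-wall of level $k+1$ and of the same index, the entry $a'$ of the $i$-record equals the entry $a$ of the $j$-record.
\end{enumerate}
By (R1) and (R2), the walls of level $k$ and index $s$ all carry the same record inside a $k$-cube $C$.
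As $s$ varies, the entries $a$ spell a word $\omega_C$ of length $2^{k-1}$.
Since $d\geq 2$, each direction $e_j$ is contained in some of these walls.
So by (R1) the entries $a_j$ spell $\omega_{C+3^ke_j}$, and the entries $a'$ spell the same word in all the children of the parent $C'$.
By (R3), this word is the first half of $\omega_{C'}$.
Conversely, any choice of the words $\omega_C$ yields records that satisfy (R1)--(R3).
Let $w_C$ be the part of $\omega_C$ before its first $\#$.

\medskip\noindent\emph{Computations.}
Fix the coordinates $p_3,\ldots,p_d$, if there are any.
In the resulting slice of a $k$-cube $C$, the points lying on both a $1$-wall and a $2$-wall of level $k$ form a $2^{k-1}\times2^{k-1}$ array.
We place on it the usual Wang tiles for the space-time diagrams of the machine.
Their side colors are copied along the walls from one point of the array to the next, and the outer sides of the array are blank.
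A point lies on only one $1$-wall and one $2$-wall, so the alphabet remains finite.
\begin{enumerate}
\item[(R4)] The first row of the array is the initial configuration whose $s$-th cell holds the record of index $s$ and the position of $C$.
The last row is accepting (the machine idles once it has accepted).
\item[(R5)] If $C$ is a $k_0$-cube, then $w_C$ is a name of level $k_0$, and $P_{w_C}$, placed at the corner of $C$, agrees with $x$ on $C$.
\end{enumerate}
All the constraints have bounded range.
Hence the configurations $x$ for which they can be satisfied form a sofic subshift $X'$.

\medskip\noindent\emph{$X'$ is contained in $X$.}
Let $x\in X'$.
By (R4), (R5) and induction on $k\geq k_0$, the word $w_C$ of a $k$-cube $C$ is a name of level $k$.
View $P_{w_C}$ as a pattern on the cube $C^+$ which has the same corner as $C$ and twice its side.
It agrees with the patterns of the children of $C$, hence by induction with $x$ on $C$.

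Now $C^+$ is the union of the $k$-cubes $C_J=C+3^k\sum_{j\in J}e_j$, for $J\subset\{1,\ldots,d\}$.
Go from $C$ to $C_J$ by adding the elements of $J$ one at a time.
The patterns of the successive cubes are all defined on $C_J$, and consecutive ones agree by (R4).
So $P_{w_C}$ agrees with $x$ on $C_J$, and thus on all of $C^+$.
For every large $k$, a given finite subset of $\Z^d$ is contained in $C^+$ for some $k$-cube $C$.
By (N3), $x\in X$.

\medskip\noindent\emph{$X$ is contained in $X'$.}
Let $x\in X$.
Take $\xi$ with digits $2,0,2,0,\ldots$ in each coordinate.
Adding an integer changes only finitely many of these digits, so every wall has a level.
For each cube $C$, let $\omega_C$ be the name of $x|_{C^+}$ given by (N2), padded with $\#$'s.
By the choice of $k_0$, all the constraints can be satisfied.
\end{proof}

\subsection{Naming polyhedral patterns}

\begin{theorem}[Lenstra \cite{Len}]\label{th:lenstra}
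For each fixed $N$, one can decide in polynomial time whether a system of linear inequalities with integer coefficients has a solution in $\Z^N$.
\end{theorem}

Over the integers, the negation of $a\cdot z\leq b$ is $a\cdot z\geq b+1$.
So, by trying all truth values, one decides whether a Boolean combination of $s$ such inequalities has a solution in $\Z^N$ in time $2^s$ times a polynomial.

\begin{proof}[Proof of Theorem~\ref{th:poly}]
Let $X$ be effective with $r$-polyhedral patterns.
Fix an algorithm which enumerates forbidden cubic patterns defining $X$.
Consider the words $w$ that consist of an integer $k$ in unary, $r$ integer inequalities in binary, and a table $\varphi$.
With $L=2\cdot3^k$, such a word defines a map $\Gamma_w$ on $D_L$ by \eqref{eq:graph}.
We declare $w$ to be a name of level $k$ if the following conditions hold.
\begin{enumerate}
\item $\Gamma_w(0,0)\neq\bot$, and for each $p$ there is at most one $z$ with $\Gamma_w(p,z)\neq\bot$.
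\item If $\Gamma_w(p,z)=a\in A$ and $p+e_i\in Q_L$, then $(p+e_i,z+\delta_i(a))$ is a point of $D_L$ where $\Gamma_w\neq\bot$.
\end{enumerate}
These two conditions say exactly that $\Gamma_w$ is the graph of a pattern, which we take as $P_w$.
We add:
\begin{enumerate}
\item[3.] $P_w$ contains no forbidden pattern with at most $\log_2k$ cells that is enumerated within $k$ steps.
\end{enumerate}

Property (N2) follows from Lemma~\ref{lem:coef}, and (N3) from condition 3.
It remains to check (N1).
A failure of condition 1 or 2 is a solution of a Boolean combination of boundedly many inequalities, in at most $d+2m$ integer variables.
The same holds for a disagreement between two names, that is, a triple $(p,z,z')$ such that $\Gamma_w(p,z)$ and $\Gamma_{w'}(p+q,z')$ are distinct letters of $A$.
Theorem~\ref{th:lenstra} decides these questions in polynomial time.

Consider now a forbidden pattern $P$ with $s\leq\log_2k$ cells.
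If it has no height, it does not occur in $P_w$.
If it has a height $h$, it occurs in $P_w$ if and only if there is $(p,z)\in\Z^n$ such that
\[
\Gamma_w(p+q,z+h(q))=P(q)\quad\text{for every cell $q$ of $P$.}
\]
This involves $O(s)$ inequalities in $n$ variables, and $2^{O(s)}$ is polynomial in $k$.
So (N1) holds, and Proposition~\ref{prop:names} concludes.
\end{proof}

\section{Strong colored local rules}
\label{sec:strong}

\subsection{Sheets}

The \emph{fiber} of $\Lambda\subset\Z^d\times\Z^m$ at $p\in\Z^d$ is $\Lambda_p=\{z:(p,z)\in\Lambda\}$.
Let $M\geq1$ be an integer.
We call $\Lambda$ a \emph{sheet} of spread $M$ if its fibers are non-empty and $\|z-z'\|_\infty\leq M$ whenever $z$ and $z'$ belong to the same fiber or to fibers at adjacent points.
Let $h(p)$ be the lexicographically least element of $\Lambda_p$.
The \emph{code} of $\Lambda$ is the configuration whose letter at $p$ consists of the set $\Lambda_p-h(p)$ and the vectors $\delta_i=h(p+e_i)-h(p)$, $1\leq i\leq d$.
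The alphabet is finite, and the code determines $\Lambda$ up to a translation in $\{0\}\times\Z^m$.

A sheet is \emph{$r$-convex} if, in each finite box of $\Z^n$, it coincides with an intersection of $r$ half-spaces.

\begin{lemma}\label{lem:sheets}
The codes of the $r$-convex sheets of spread $M$ form an effective polyhedral subshift.
Each of its effective subshifts is sofic.
\end{lemma}

\begin{proof}
Being the code of a sheet of spread $M$ is a local condition.
Once $h(0)=0$ is fixed, the trace of the sheet on a box is computed from a finite part of the code.
By Lemma~\ref{lem:coef}, one can decide whether this trace is cut out by $r$ half-spaces.
So the codes form an effective subshift.

Whether $z=h(p)$ and, if so, the letter at $p$ are determined by which of the points $(p,z)+u$, $u\in\{-M,\ldots,M\}^n$, belong to $\Lambda$.
Take $r$ half-spaces that cut out $\Lambda$ in $D_L+\{-M,\ldots,M\}^n$.
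Their translates by the vectors $-u$ show that the pattern of the code on $Q_L$ is $r(2M+1)^n$-polyhedral.
The last claim follows from Theorem~\ref{th:poly}.
\end{proof}

Let $\G$ be the set of linear planes that are graphs of a matrix $\Theta:\R^d\to\R^m$ with entries in $[-1,1]$.
Any plane is sent into $\G$ by a permutation of the coordinates: put first the indices of a Grassmann coordinate of largest absolute value.
The Grassmannian is thus covered by finitely many recursively closed copies of $\G$.
Since finite unions of sofic sets are sofic, we may work with slopes in $\G$.

Fix $t\geq1$.
Let $E$ be the graph of $\ell(x)=\Theta x+\rho$, with direction in $\G$, and let $U=E+[-t,0]^n$.
Then
\begin{equation}\label{eq:tube}
\|z-\ell(x)\|_\infty\leq(d+1)t\quad\text{for all }(x,z)\in U,
\end{equation}
and $U$ contains $(p,\lfloor\ell(p)\rfloor)$ for each $p\in\Z^d$.
Moreover, $U$ is the preimage of a zonotope with $n$ generators in an $m$-dimensional quotient of $\R^n$.
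It is therefore an intersection of $r_0=2\binom{n}{m-1}$ half-spaces.
Hence $U\cap\Z^n$ is an $r_0$-convex sheet of spread $M=\lceil2(d+1)t\rceil+1$.

For $\E\subset\G$, let $X(\E,t)$ be the set of codes of the $r_0$-convex sheets of spread $M$ that are \emph{contained} in a tube of thickness $t$ with direction in $\E$.
We ask for containment rather than equality because it is a closed condition on the tube.

\begin{lemma}\label{lem:tubes}
If $\E\subset\G$ is recursively closed and $t$ is right computable, then $X(\E,t)$ is a sofic subshift.
\end{lemma}

\begin{proof}
Normalize sheets by $h(0)=0$, so that $\|\rho\|_\infty\leq M$ by \eqref{eq:tube}.
Consider the tuples $(x,\Theta,\rho,t')$ such that $x$ codes an $r_0$-convex sheet, $\Theta$ defines a plane of $\E$, $t'\in[1,t]$, and each point of the sheet lies in the tube defined by $(\Theta,\rho,t')$.
They form a recursively closed set.
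Its projection $X(\E,t)$ is thus effective, and Lemma~\ref{lem:sheets} applies.
\end{proof}

\subsection{From sheets to tilings}

For a subshift $X\subset X(\G,t)$, let $\Omega_X$ be the set of tilings which have a lift with all its vertices in a sheet coded by an element of $X$.

\begin{proposition}\label{prop:transfer}
If $X\subset X(\G,t)$ is sofic, then so is $\Omega_X$.
\end{proposition}

\begin{proof}
For a tube $U$ as above, consider the affine map $f(x)=\pi(x,\ell(x))$ from $\R^d$ to itself.
By \eqref{eq:tube}, there is a constant $\gamma$, depending only on $t$ and the $v_i$'s, such that $f$ is $\gamma$-Lipschitz and $\|\pi(x,z)-f(x)\|\leq\gamma$ on $U$.
Let $R=\gamma(1+\sqrt d)$.
We shall use twice the following consequence.
\begin{quote}
$(*)$ If $f$ is onto and $b_p\in U\cap(\{p\}\times\Z^m)$ for each $p\in\Z^d$, then every point of $\R^d$ is within distance $R$ of some $\pi(b_p)$.
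\end{quote}

\noindent\emph{The rules.}
Let $Y$ be a cover of $X$.
Some vertices of the tiling are declared to be \emph{anchors}.
An anchor $b$ carries a letter of $Y$, hence a letter of $X$, and an \emph{offset} $o(b)\in\{-M,\ldots,M\}^m$.
Below, differences of vertices are taken in the lift and distances in the tiling.
\begin{enumerate}
\item[(A1)] Each vertex is within distance $R$ of an anchor.
\item[(A2)] For each anchor $b$, each $i\leq d$ and each sign, exactly one anchor $b'$ satisfies $b'-b\in\{\pm e_i\}\times[-M,M]^m$.
We denote it by $S_i^{\pm1}b$.
The bijections $S_1,\ldots,S_d$ commute, and we write $S^q=S_1^{q_1}\cdots S_d^{q_d}$.
\item[(A3)] The $Y$-letters of $b$ and $S_ib$ may be adjacent in direction $e_i$, and
\[
S_ib-b=\big(e_i,\ \delta_i+o(S_ib)-o(b)\big),
\]
where $\delta_i$ is read in the $X$-letter of $b$.
\item[(A4)] Let $z$ be a vertex within distance $R$ of an anchor $b$.
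Let $q$ be the first $d$ coordinates of $z-b$, and write $z-S^qb=(0,z')$.
Then $z'+o(S^qb)$ belongs to the set recorded in the $X$-letter of $S^qb$.
\end{enumerate}
These conditions have bounded range, so they are colored local rules.

\medskip\noindent\emph{Allowed tilings are in $\Omega_X$.}
Choose an anchor $b_0$, put it at the origin of $\Z^n$, and let $b_p=S^pb_0$.
By (A3), the letters of the $b_p$'s form an element of $Y$.
Its image in $X$ codes a sheet $\Lambda$, which we translate so that $h(0)=-o(b_0)$.
By (A3) again, $b_p=(p,h(p)+o(b_p))$ for all $p$.
Now (A4) says that every vertex within distance $R$ of some $b_p$ belongs to $\Lambda$; in particular, $b_p\in\Lambda$.

Let $U$ be a tube containing $\Lambda$.
The points $\pi(b_p)$ are distinct vertices of the tiling, so they are uniformly separated.
If $f$ were not onto, then the $N^d$ such points with $p\in Q_N$ would lie within distance $\gamma$ of a piece of hyperplane of diameter $O(N)$.
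This is impossible for large $N$.
So $f$ is onto, and by $(*)$ all the vertices belong to $\Lambda$.

\medskip\noindent\emph{Tilings of $\Omega_X$ are allowed.}
Consider a lift with vertices in a sheet $\Lambda\subset U$ coded in $X$.
For $u\in\R^d$, let $\psi(u)$ be the first $d$ coordinates of the point of the lift above $u$.
The map $\psi$ is continuous and $\|f(\psi(u))-u\|\leq\gamma$.
By Brouwer's theorem, $f\circ\psi$ is onto.
Hence the affine map $f$ is bijective and $\psi$ is onto.
A face of $\Z^n$ projects onto a face of $\Z^d$, so the lift has a vertex in $\{p\}\times\Z^m$ for each $p\in\Z^d$.

Choose any such vertex $b_p$ as an anchor, and any $y\in Y$ above the code of $\Lambda$.
Give $b_p$ the letter $y(p)$ and the offset defined by $b_p=(p,h(p)+o(b_p))$.
Then (A1) follows from $(*)$, and (A2)--(A4) hold by construction.
\end{proof}

\subsection{All the tilings of a given thickness}

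\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\E\subset\G$ be recursively closed and let $X=X(\E,t)$.
By definition, $\Omega_X\subset\Omega(\E,t)$.
The converse inclusion holds because the integer points of a tube with direction in $\E$ form a sheet coded in $X$.
By Lemma~\ref{lem:tubes} and Proposition~\ref{prop:transfer}, $\Omega(\E,t)$ is sofic.
A finite union gives the case of an arbitrary recursively closed $\E$.

If each plane of $\E$ is the slope of a tiling of thickness $1$, then the rules that define $\Omega(\E,1)$ are strong rules for $\E$.
This is the case for admissible planes.
The converse is Proposition~\ref{prop:obstruction}.
\end{proof}

Corollary~\ref{cor:weakstrong} follows.
Indeed, a set with weak rules is recursively closed, and each of its planes is the slope of a tiling of thickness $1$.

\subsection{Cut and projection tilings}

\begin{proof}[Proof of Theorem~\ref{th:cutproj}]
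One implication is in Proposition~\ref{prop:obstruction}.
For the other, first consider a tiling $\T\in\mathcal C$ and the vertex set $V$ of its lift.
Given a finite box of $\R^n$, take a connected patch of $\T$ that covers the image of the box under $\pi$.
This patch occurs in a cut and projection tiling.
If the two lifts are made to coincide on the patch, then they coincide in the box.
This has three consequences:
\begin{itemize}
\item in each box, $V$ is cut out by $r_0$ half-spaces;
\item the lift of $\T$ contains every $d$-face whose vertices are in $V$;
\item $\T$ has thickness $1$ (take a limit of the planes as the box grows).
\end{itemize}

Let $\Omega\subset\mathcal C$ be effective.
As before, it suffices to treat $\Omega'=\Omega\cap\Omega(\G,1)$, which is effective too.
For $\T\in\Omega'$, the set $V$ meets every fiber, as shown in the proof of Proposition~\ref{prop:transfer}.
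So $V$ is an $r_0$-convex sheet contained in a tube of thickness $1$.
Let $X\subset X(\G,1)$ be the set of codes of these sheets.
It is shift-invariant, and it is a computable image of the set of lifts of $\Omega'$ through the origin.
Thus $X$ is an effective subshift, and $\Omega_X$ is sofic by Lemma~\ref{lem:sheets} and Proposition~\ref{prop:transfer}.

Clearly $\Omega'\subset\Omega_X$.
Conversely, suppose that a tiling has its vertices in the set $V$ of some $\T\in\Omega'$.
By the second point above, all its tiles are tiles of $\T$, so it is equal to $\T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hull}]
The tilings of this closure are in $\Omega(\{F\},1)$, so computability is necessary by Proposition~\ref{prop:obstruction}.
Conversely, let $F$ be the graph of a computable matrix $\Theta$.
The rational polynomials that vanish at the entries of $\Theta$ form a finitely generated ideal, in which membership is decidable.
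The sign at $\Theta$ of any other polynomial is found by approximation.
So the ordered field $\mathbb Q(\Theta)$ is computable.

Generic translates of $F$ are dense.
Hence a lifted patch occurs in a cut and projection tiling of slope $F$ if and only if some translate of $F$ meets $z+(0,1)^n$ for each vertex $z$ of the patch.
This is a finite system of strict linear inequalities over $\mathbb Q(\Theta)$, and Fourier--Motzkin elimination decides whether it has a solution.
The closure is therefore effective, and Theorem~\ref{th:cutproj} applies.
\end{proof}

\subsection{Sturmian subshifts}

Let $(n,d)=(3,2)$ and $v_1+v_2+v_3=0$.
Lifts are then stepped surfaces, and slopes have a normal vector $(a_1,a_2,a_3)$ with non-negative entries.
Assume that $a_1+a_2>0$ and project a lift along $e_1+e_2$.
The faces parallel to $e_3$ become squares of two types, which form a configuration on $\Z^2$.
These are the configurations considered in \cite[Section 4.2]{FS}.

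\begin{corollary}\label{cor:conj}
Let $\E$ be a recursively closed set of planes of $\R^3$, none of which is orthogonal to $e_3$.
The configurations associated with the tilings of $\Omega(\E,1)$ form a sofic subshift.
\end{corollary}

\begin{proof}
The faces between the levels $z_3=j$ and $z_3=j+1$ form a ribbon.
Its lower border is a path with steps $e_1$ and $-e_2$, so it has exactly one vertex of the form $(i+H(i,j),H(i,j),j)$ for each $i\in\Z$.
The associated configuration is given by $H(i+1,j)-H(i,j)$.
All the other vertices of the lift lie on segments between vertices of ribbons.
Hence a map $H:\Z^2\to\Z$ comes from a tiling of $\Omega(\E,1)$ if and only if, for all $(i,j)$,
\begin{gather*}
H(i+1,j)-H(i,j)\in\{-1,0\},\qquad H(i,j+1)\leq H(i,j),\\
0\leq H(i,j)+\alpha i+\beta j+\rho\leq1,
\end{gather*}
where $\rho\in\R$ and $(\alpha,\beta)=(a_1,a_3)/(a_1+a_2)$ for a non-negative normal vector of some plane of $\E$.

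These pairs $(\alpha,\beta)$ form a bounded recursively closed set.
The integer points $(i,j,H)$ of each slab defined by the last condition thus form a $2$-convex sheet of uniformly bounded spread.
As in Lemma~\ref{lem:tubes}, the codes of the $2$-convex sheets contained in such slabs form a sofic subshift.
It remains to add a layer that selects one point in each fiber, subject to the first two conditions, which are local.
\end{proof}

\section{Removing colors}
\label{sec:colors}

We now prove Theorem~\ref{th:colors}.
The idea of writing the boundary colors of large blocks by flips inside these blocks comes from \cite[Section 6]{FS}.
Here we use only flips that barely leave the tube, and we must then make sure that they can be detected locally.

Assume that $F\in\G$.
Let $t=1$ in case (a), and $t=1+\varepsilon$ in case (b), where $\varepsilon$ can be taken rational.
Let $E$ be a generic translate of $F$, the graph of $\ell(x)=\Theta x+\rho$, and let $\T$ be its cut and projection tiling.
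Call \emph{horizontal} the tiles generated by $v_1,\ldots,v_d$.
By duality, $\T$ has exactly one horizontal tile for each $p\in\Z^d$.
Its lift is
\[
(p+[-1,0]^d)\times\{g(p)\},\qquad g(p)=\lfloor\ell(p)\rfloor.
\]
Let $\Lambda$ be the sheet $\Z^n\cap(E+[-t,0]^n)$, with its map $h$ and its code $x$.
Let $Y$ be a cover of $X(\{F\},t)$.
Distances in $\Z^d$ are taken for the sup norm.

\subsection{Writing a coloring with marks}

Suppose that we are given a set of \emph{sites} in $\Z^d$, and an integer $D\geq1$ such that every point of $\Z^d$ is within distance $D$ of a site.
Cut $\Z^d$ into cubic blocks of side $N=100D\nu$, where $\nu$ is a large integer.

Take $y\in Y$ above $x$.
Two blocks of $y$ with the same image in $x$ and the same boundary letters are interchangeable, so we can make them equal.
By Lemmas~\ref{lem:coef} and~\ref{lem:sheets}, $x$ has polynomially many patterns on $Q_N$.
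After this change, $y$ therefore uses only $2^{O(N^{d-1})}$ different blocks, which we number.

In the block with corner $c$, consider the points $c_q=c+50D(1,\ldots,1)+100Dq$, for $q\in Q_\nu$.
We \emph{mark} a site $b$ within distance $D$ of $c_0$, and a second site within distance $D$ of $c_0+4De_1$.
The \emph{message} of the block consists of the number of its pattern in $y$ and of the two bounded vectors $b-c$ and $g(c)-h(c)$.
It has $O(\nu^{d-1})$ bits, so for large $\nu$ we can index its bits by the non-zero $q\in Q_\nu$.
Whenever the bit of index $q$ is $1$, we mark one site within distance $D$ of $c_q$.

The first two marks of a block are at a distance between $2D$ and $6D$, and $b$ is the one with the smaller first coordinate.
Any other two marks are at distance at least $90D$.
So $b$ can be recognized locally from the marks.
The bit of index $q$ is $1$ if and only if there is a mark within distance $2D$ of $b+100Dq$.
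Hence the marks locally determine the messages, and thereby the blocks.
No corner $c$ is marked.

\begin{lemma}\label{lem:decode}
Let $\T'$ be a tiling, possibly colored, with a lift whose vertices are in $\Lambda$.
Assume that it has exactly one horizontal face $(p+[-1,0]^d)\times\{g'(p)\}$ for each $p$, and that $g'=g$ at the corners of the blocks.
Assume also that a bounded neighborhood of this face determines whether $p$ is marked.
Then $F$ is enforced with thickness $t$ by local rules that use only the colors of $\T'$.
\end{lemma}

\begin{proof}
Take as anchors the points $(p,g'(p))$, with letter $y(p)$ and offset $g'(p)-h(p)$.
As seen in the proof of Proposition~\ref{prop:transfer}, this satisfies (A1)--(A4).

The anchors are visible in $\T'$, as corners of horizontal tiles.
A bounded neighborhood of an anchor shows the increments of $g'$ and the marks at nearby points.
It thus gives the corner $c$ and the message of the block containing $p$.
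This yields $y$ on the block, hence $h(p)-h(c)$, hence the offset
\[
(g'(p)-g'(c))+(g(c)-h(c))-(h(p)-h(c)).
\]
So the decoration of a vertex is a function of its neighborhood of some radius $R_0$ in $\T'$.

Let $R_1$ be the range of (A1)--(A4).
Forbid the neighborhoods of radius $R_0+R_1$ that do not occur in $\T'$.
The tiling $\T'$ is allowed.
Any allowed tiling can be decorated by the same function, and all its decorated neighborhoods of radius $R_1$ then occur in the decorated $\T'$.
It thus satisfies (A1)--(A4), and so belongs to $\Omega(\{F\},t)$.
\end{proof}

\subsection{Two colors}

\begin{proof}[Proof of Theorem~\ref{th:colors}(a)]
Let every point be a site.
Paint in black the horizontal tiles of $\T$ at the marked points, and in white all the other tiles.
Apply Lemma~\ref{lem:decode} with $t=1$.
\end{proof}

\subsection{No colors}

\begin{proof}[Proof of Theorem~\ref{th:colors}(b)]
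Let $\theta$ be the first row of $\Theta$.
Since $F$ is non-degenerate, $\mu=\min_i|\theta_i|$ is positive.
Fix $\eta>0$ with $2\eta\leq\varepsilon$ and $2\eta<\mu/3$.
Call $p\in\Z^d$ a site if the fractional parts of the coordinates of $\ell(p)$ satisfy
\[
\eta<\{\ell_1(p)\}<2\eta,\qquad \tfrac13<\{\ell_j(p)\}<\tfrac23\quad(2\leq j\leq m).
\]
Choose the generic intercept $\rho$ so that $0$ is a site.
The sites are then the return times of a $\Z^d$-rotation of the torus to a neighborhood of its starting point.
Hence they are relatively dense.

By the pigeonhole principle and a possible change of sign, there are $\tau\in\Z^d\setminus\{0\}$ and $\kappa\in\Z$ with $0\leq\kappa-\theta\cdot\tau<\eta$.
Therefore
\begin{equation}\label{eq:tau}
g_1(p+\tau)-g_1(p)\leq\kappa\quad\text{for all $p$, with equality if $p$ is a site.}
\end{equation}
Choose $D>\|\tau\|_\infty+1$ such that every point is within distance $D$ of a site, and place the marks as above.

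\medskip\noindent\emph{Each site can be flipped.}
Let $p$ be a site.
In $E$, parametrized by $x\in\R^d$, the $d+1$ hyperplanes $x_i=p_i$ and $\ell_1(x)=g_1(p)$ bound a simplex.
Its corners are $p$ and the points $p-\{\ell_1(p)\}\theta_i^{-1}e_i$.
On this simplex, each $x_i$ and each $\ell_j$ differs from its value at $p$ by at most $2\eta/\mu<1/3$, and $\ell_1$ stays in $[g_1(p),g_1(p)+2\eta]$.
No other hyperplane of the subdivision meets it, so it is a cell.

The dual vertex $z$ thus belongs to exactly $d+1$ tiles.
They are the facets containing $z$ of the $(d+1)$-dimensional cube
\[
C_p=(p+[-1,0]^d)\times[g_1(p)-1,g_1(p)]\times\{(g_2(p),\ldots,g_m(p))\}.
\]
The other $d+1$ facets of $C_p$ project onto a second tiling of the zonotope $\pi(C_p)$, with the same boundary.
Replacing the former by the latter is the usual \emph{flip}.
It lowers $g_1(p)$ by one and moves no other horizontal tile.
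The new vertex lies in $C_p$, and
\[
C_p\subset(p,\ell(p))+[-1-2\eta,0]^n\subset E+[-t,0]^n.
\]
So this vertex belongs to $\Lambda$.

\medskip\noindent\emph{Flips can be detected.}
Let $\T'$ be obtained from $\T$ by flipping at all the marks.
The flips are independent, since marks are at distance at least $2D$ from one another.
The vertices of $\T'$ are in $\Lambda$.
Its horizontal tiles have heights $g'$, with $g'_1=g_1-1$ at the marks and $g'=g$ elsewhere.

If $p$ is marked, then $p+\tau$ is not, and \eqref{eq:tau} gives $g'_1(p+\tau)-g'_1(p)=\kappa+1$.
If $p$ is not marked, then \eqref{eq:tau} gives $g'_1(p+\tau)-g'_1(p)\leq\kappa$.
The marks are thus locally visible in the uncolored tiling $\T'$, and Lemma~\ref{lem:decode} concludes.
\end{proof}

\end{document}
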